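\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ot}{\otimes}
\newcommand{\Uq}{U_q(\mathfrak{gl}_{1|1})}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
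\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the categorified $\Uq$ relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oblomkov and Rozansky that
categorifies the action of $\Uq$ on $(\CC^{1|1})^{\ot N}$. The kernels of
$EF$ and $FE$ come from restricting a single Koszul complex to two open
subsets of a smooth $\Gm$-variety, and the relation between them is read off
from the weights of Laurent monomials.
\end{abstract}

\maketitle

\section{Introduction}

Oblomkov and Rozansky~\cite{OR} lifted the action of $\Uq$ on
$(\CC^{1|1})^{\ot N}$ to Fourier--Mukai functors, in the spirit of the
construction of Cautis, Kamnitzer and Licata~\cite{CKL} for
$\mathfrak{sl}_2$. Other categorifications are due to Sartori~\cite{Sa} and
Tian~\cite{Ti}. The difficult step is the comparison of $EF$ with $FE$. In
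\cite{OR} it is made on a common blow-up of the two convolution spaces: two
Koszul complexes are joined by a chain of cones, and each cone is pushed
forward in turn. Jiang and Zong~\cite{JZ} recently proved a much more general
comparison for derived Grassmannians, whose rank zero case gives an adjoint
form of the relation. They use a common derived blow-up and Rees algebras,
a strategy close to that of Negu\c{t}~\cite{Ne} and Zhao~\cite{Zh}. Earlier,
Donovan and Segal~\cite{DS} related a twist and a cotwist of the same
correspondences by identifying both with window shifts, using Schur functors
and long exact sequences on Grassmannians. For analogous relations on the
Grassmannians themselves see Hsu~\cite{Hsu}.

The proof below needs no blow-up, iterated cone, derived scheme or Schur
functor, and it treats all weights at once. We factor the map that measures
the relative position of two subspaces as a column $v$ times a row $u$. The
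conditions $u\neq0$ and $v\neq0$ then give $FE$ and $EF$, and each of the loci
$u=0$ and $v=0$ contributes one copy of the identity. Two standard ideas are
borrowed from geometric invariant theory: the two sides of a flip are quotients
of one $\Gm$-variety (Thaddeus~\cite{Th}), and their cohomology can be compared
through the weights of local cohomology (Teleman~\cite{Te},
Halpern-Leistner~\cite{HL}). What appears to be new is their application to
these convolutions, by means of the variety and the complex of
Section~\ref{sec:one}.

\subsection{The quantum supergroup $\Uq$}
In the normalization of \cite{OR}, this algebra is generated by $E$, $F$,
an invertible element $H$ and an invertible central element $K$, subject to
\begin{equation}\label{eq:alg}
E^2=F^2=0,\quad EF+FE=K-K^{-1},\quad HE=q^2EH,\quad HF=q^{-2}FH.
\end{equation}
On $(\CC^{1|1})^{\ot N}$, $N\geq1$, the element $K$ acts by $q^N$, and $H$ has
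eigenvalues $q^\lambda$ with $\lambda=N-2k$, $0\le k\le N$. We label weight
spaces by $k$, and we always write
\[
m=N-k.
\]

\subsection{Categories}
The $k$-th weight space is modelled by $D^b_{\CC^*}(Y_k)$, the bounded derived
category of equivariant coherent sheaves on
\[
Y_k=\{(V,X)\mid V\in\Gr(k,N),\ X\in\Hom(\CC^N,V)\},
\]
where $t\in\CC^*$ sends $X$ to $t^2X$. The weight shift $\bq$ is normalized so
that $X$ is an equivariant map $\bq^2\cO^{N}\to V$. A tautological bundle is
denoted by the same letter as its fiber, and all functors are derived.

\subsection{Functors}
For $1\le k\le N$ consider the smooth correspondence
\[
W_k=\{(V_{k-1}\subset V_k,\ X\in\Hom(\CC^N,V_{k-1}))\}
\subset Y_k\times Y_{k-1},
\]
where subscripts of subspaces are dimensions. It carries the kernels
\[
\cE_k=\cO_{W_k}\ot\det V_k,\qquad
\cF_k=\cO_{W_k}\ot(V_k/V_{k-1})^{N-k}.
\]
The first goes from $Y_k$ to $Y_{k-1}$ and the second goes back. Both are zero
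for other values of $k$. We write $\circ$ for convolution of kernels and
$\Delta$ for the diagonal.

\begin{theorem}[Oblomkov--Rozansky]\label{thm}
For $0\le k\le N$ we have
\begin{equation}\label{eq:nilp}
\cE_k\circ\cE_{k+1}\simeq0,\qquad \cF_{k+1}\circ\cF_k\simeq0,
\end{equation}
and there are morphisms $\alpha$, $\beta$ in $D^b_{\CC^*}(Y_k\times Y_k)$ such
that
\begin{equation}\label{eq:cone}
\Cone\bigl(\cO_\Delta[-m]\xrightarrow{\ \alpha\ }\cF_k\circ\cE_k\bigr)
\simeq
\Cone\bigl(\bq^{2N}\cO_\Delta[m]\xrightarrow{\ \beta\ }
\cE_{k+1}\circ\cF_{k+1}\bigr).
\end{equation}
\end{theorem}

In $K$-theory, \eqref{eq:cone} reads
$[\cE_{k+1}\circ\cF_{k+1}]-[\cF_k\circ\cE_k]=(-1)^m(q^{2N}-1)$. Hence:

\begin{corollary}
The operators on $\bigoplus_k\mathrm K_{\CC^*}(Y_k)$ given on the $k$-th summand
by $E=q^{-N}[\cE_k]$, $F=(-1)^{m}[\cF_{k+1}]$, $K=q^N$, $H=q^{N-2k}$ satisfy
\eqref{eq:alg}.
\end{corollary}

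\begin{remark}
We use the usual shift $C[n]^i=C^{i+n}$ and the usual cone. In \cite{OR} the
kernels $\cE_k$, $\cF_k$ are called $\cE(\lambda)$, $\cF(\lambda+2)$, and
\eqref{eq:cone} is written as
\[
[\cO_\Delta[N-k-1]\to\cF(\lambda+2)\circ\cE(\lambda)]\simeq
[\bq^{2N}\cO_\Delta[k-N-1]\to\cE(\lambda-2)\circ\cF(\lambda)].
\]
The shift $[n]$ used there is our $[-n]$. The bracket $[A\to A']$ is a twisted
complex whose arrow has degree one, that is, our $\Cone(A[-1]\to A')$. This
reading is forced by the case $k=0$, computed in \cite[\S2.3]{OR}, and it makes
the two formulas identical.
\end{remark}

Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:adj}, which the
proof does not use, shows that $\alpha$ and $\beta$ are unique up to scalars.

\section{Proof of the main theorem}\label{sec:proof}

All constructions below are $\CC^*$-equivariant. We work with quasi-coherent
sheaves, whose equivariant derived category contains $D^b_{\CC^*}$ as a full
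subcategory.

\subsection{Nilpotent relation}
Take two kernels given by line bundles $\ell$, $\ell'$ on correspondences $W$,
$W'$, and let $f$, $f'$ be the projections to the middle variety $Y$. By base
change and the projection formula, their convolution is the push-forward of
\begin{equation}\label{eq:conv}
(f\times f')^*\cO_\Delta\ot(\ell\boxtimes\ell')
\end{equation}
from $W\times W'$ to the product of the outer varieties. If $f$ or $f'$ is flat,
the first factor is $\cO_{W\times_YW'}$. This is the case whenever one of them
is a projection $W_{i}\to Y_{i-1}$, since that is the projective bundle
$\PP(\CC^N/V_{i-1})$.

For \eqref{eq:nilp} we repeat the argument of \cite[\S2.1]{OR}. Both
convolutions are push-forwards of line bundles on
\[
W_k\times_{Y_k}W_{k+1}=\{(V_{k-1}\subset V_k\subset V_{k+1},\
X\in\Hom(\CC^N,V_{k-1}))\},
\]
namely of $\det V_k\ot\det V_{k+1}$ and
$(V_k/V_{k-1})^{m}\ot(V_{k+1}/V_k)^{m-1}$. The map to the outer varieties
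factors through the $\PP^1$-bundle that forgets $V_k$. Both line bundles
restrict to $\cO(-1)$ on its fibers, so both push-forwards vanish.

\subsection{Koszul complexes and the two compositions}
Let $U$ be a vector bundle on a smooth variety and $s\colon\bq^2\cO^N\to U$ a
map. The Koszul complex $\Kos(s)$ has the term
$\bq^{2j}\Lambda^j(\CC^N\ot U^\vee)$ in degree $-j$. It resolves the structure
sheaf of the zero scheme of $s$ if that scheme has codimension
$N\operatorname{rk}U$.

Fix $k$ and put $B=Y_k\times Y_k$. A point of $B$ is written
$(V',X',V'',X'')$, the source coming first. On
\[
D_k=\{V'=V''\}\subset B,\qquad V:=V'=V'',
\]
the map $X'-X''$ takes values in $V$, and
\begin{equation}\label{eq:diag}
\Kos(X'-X'')\simeq\cO_\Delta.
\end{equation}
Consider the smooth varieties
\[
Z^+=\{(b,V_{k-1})\mid V_{k-1}\subset V',V''\},\qquad
Z^-=\{(b,V_{k+1})\mid V',V''\subset V_{k+1}\},
\]
where $b\in B$, with their projections $p^\pm$ to $B$. The first is empty for
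$k=0$ and the second for $k=N$. Let $\Sigma\subset Z^+$ be the locus where
$X'=X''\in\Hom(\CC^N,V_{k-1})$.

\begin{lemma}\label{lem:conv}
Regard $X'-X''$ on $Z^-$ as a map to $V_{k+1}$. Then
\begin{align*}
\cF_k\circ\cE_k&\simeq
p^+_*\bigl(\cO_\Sigma\ot\det V'\ot(V''/V_{k-1})^m\bigr),\\
\cE_{k+1}\circ\cF_{k+1}&\simeq
p^-_*\bigl(\Kos(X'-X'')\ot(V_{k+1}/V')^{m-1}\ot\det V_{k+1}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first formula is the flat case of \eqref{eq:conv}, because
$\Sigma=W_k\times_{Y_{k-1}}W_k$. For the second, note that
$D_{k+1}\subset Y_{k+1}^2$ and $Z^-\subset W_{k+1}^2$ are the preimages of the
diagonal under flat maps to $\Gr(k+1,N)^2$. So $D_{k+1}$ and $W_{k+1}^2$ are
Tor-independent over $Y_{k+1}^2$, with fiber product $Z^-$. By base change and
\eqref{eq:diag} for $k+1$, the first factor in \eqref{eq:conv} is
$\Kos(X'-X'')$ on $Z^-$.
\end{proof}

\subsection{One complex for both compositions}\label{sec:one}
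On $B$ put $Q=\CC^N/V''$, and let $\phi\colon V'\to Q$ be the natural map. Let
$T$ be a second copy of the multiplicative group, and $L$ its one-dimensional
representation of weight $1$. Define
\[
M=\{(b,u,v)\mid b\in B,\ \ u\colon V'\to L,\ \ v\colon L\to Q,\ \ vu=\phi\}.
\]
The group $T$ acts on $M$ through $L$, while $\CC^*$ only scales $X'$ and $X''$.
The projection $p\colon M\to B$ is affine and $T$-invariant, so
\[
\Phi(\cG)=(p_*\cG)^T
\]
is an exact functor from $T$-equivariant sheaves on $M$ to sheaves on $B$.

\smallskip\noindent\emph{Charts.}
Choose a splitting $\CC^N=A\oplus A'$ with $\dim A=k$, and consider the open set
of $B$ where $V'$ and $V''$ are graphs of maps $g',g''\colon A\to A'$. These
sets cover $B$, since any two $k$-planes have a common complement. Over such a
set $V'\cong V''\cong A$, $Q\cong A'$ and $\phi=g'-g''$. The equation of $M$
becomes $g'=g''+vu$, so this part of $M$ is the affine space
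\begin{equation}\label{eq:chart}
\Spec R[u_1,\dots,u_k,v_1,\dots,v_m],\qquad R=\CC[g'',X',X''].
\end{equation}
Here $T$ acts trivially on $R$, each $u_i$ has weight $-1$, and each $v_j$ has
weight $1$. In particular $M$ is smooth, and $p$ identifies $\{u=v=0\}$ with
$D_k$.

\smallskip\noindent\emph{The complex.}
On $M$ we have a vector bundle of rank $k+1$,
\[
U=\{(x,l)\in\CC^N\oplus L\mid x\bmod V''=v(l)\}.
\]
The map $s=(X'-X'',\,uX')$ takes values in $U$, because
$(X'-X'')\bmod V''=\phi X'=vuX'$. Put
\[
\cP=\Kos(s)\ot L^m\ot(\det V')^{1-m}\ot(\det V'')^m.
\]
Let $j^\pm\colon M^\pm\to M$ be the inclusions of $M^+=\{u\neq0\}$ and
$M^-=\{v\neq0\}$.

\begin{lemma}\label{lem:open}
We have $\Phi(\cP\ot j^+_*\cO)\simeq\cF_k\circ\cE_k$ and
$\Phi(\cP\ot j^-_*\cO)\simeq\cE_{k+1}\circ\cF_{k+1}$.
\end{lemma}

\begin{proof}
If $u\neq0$, put $V_{k-1}=\ker u$. The map $\phi$ factors through $u$ exactly
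when $V_{k-1}\subset V''$, and then $v$ is unique. Thus $M^+$ is the $T$-torsor
over $Z^+$ of isomorphisms $V'/V_{k-1}\cong L$. On $Z^+$ the zero scheme of $s$
is $\Sigma$. Its codimension is $2kN-(k-1)N=(k+1)N$, so $\Kos(s)$ descends to a
resolution of $\cO_\Sigma$. The line bundle in $\cP$ descends to
$\det V'\ot(V''/V_{k-1})^m$.

If $v\neq0$, define $V_{k+1}$ by $V_{k+1}/V''=v(L)$. The map $\phi$ factors
through $v$ exactly when $V'\subset V_{k+1}$, and then $u$ is unique. Thus $M^-$
is the $T$-torsor over $Z^-$ of isomorphisms $L\cong V_{k+1}/V''$. The projection
$(x,l)\mapsto x$ identifies $U$ with $V_{k+1}$ and $s$ with $X'-X''$. The line
bundle in $\cP$ descends to $(V_{k+1}/V')^{m-1}\ot\det V_{k+1}$.

By the projection formula, $\Phi(\cP\ot j^\pm_*\cO)$ is $p^\pm_*$ of the descent
of $\cP|_{M^\pm}$. Now apply Lemma~\ref{lem:conv}.
\end{proof}

\subsection{Local cohomology}
We recall a textbook computation (\cite[\S\S1--2]{Ha1}, \cite[III.7]{Ha2}). If
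$S\subset M$ is a smooth closed subvariety of codimension $c$ and $j$ is the
inclusion of its complement, there is an exact triangle
\begin{equation}\label{eq:lc}
\cH[-c]\longrightarrow\cO_M\longrightarrow j_*\cO,
\end{equation}
where $\cH$ is a sheaf. If $S$ is cut out by coordinates $z_1,\dots,z_c$ of an
affine space, then $\cH$ has a basis consisting of the Laurent monomials in the
coordinates whose negative exponents are precisely those of $z_1,\dots,z_c$. The
monomials in which every $z_i$ has exponent $-1$ span the subsheaf killed by the
ideal of $S$. This subsheaf is canonically
$\mathcal{E}xt^c(\cO_S,\cO_M)$, the determinant of the normal bundle of $S$.

Let $\cH^+$ and $\cH^-$ be these sheaves for $S^+=\{u=0\}$ and $S^-=\{v=0\}$.
By \eqref{eq:chart} the codimensions are $k$ and $m$, and the normal bundles are
$\Hom(V',L)$ and $\Hom(L,Q)$.

\begin{lemma}\label{lem:closed}
We have $\Phi(\cP\ot\cH^+)\simeq\bq^{2N}\cO_\Delta[N]$ and
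$\Phi(\cP\ot\cH^-)\simeq\cO_\Delta$.
\end{lemma}

\begin{proof}
By the weights of a sheaf on $M$ we mean the $T$-weights of its sections over the
charts. In a chart $U\cong A\oplus L$, so the terms of $\cP$ are free on
generators whose weights lie between $m-N=-k$ and $m$. Hence
\begin{equation}\label{eq:van}
\Phi(\cP\ot\cG)=0\quad\text{if the weights of $\cG$ are all $>k$, or all $<-m$.}
\end{equation}

In a chart, $\cH^+$ has an $R$-basis of monomials with negative exponents in all
the $u_i$ and nonnegative exponents in all the $v_j$. One of them,
$(u_1\cdots u_k)^{-1}$, has weight $k$, and all others have larger weight. So in
the diagram
\[
\cH^+\ \hookleftarrow\ \cO_{S^+}\ot\det\Hom(V',L)\ \twoheadrightarrow\
\cO_{D_k}\ot(\det V)^{-1}\ot L^{k}
\]
the cokernel of the left arrow and the kernel of the right arrow have only
weights $>k$. By \eqref{eq:van},
\begin{equation}\label{eq:plus}
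\Phi(\cP\ot\cH^+)\simeq\bigl(\cP|_{D_k}\ot(\det V)^{-1}\ot L^{k}\bigr)^T.
\end{equation}
Likewise, the monomial $(v_1\cdots v_m)^{-1}$ of $\cH^-$ has weight $-m$ and all
others have smaller weight. Since $\det Q\cong(\det V)^{-1}$ on $D_k$, the same
argument gives
\begin{equation}\label{eq:minus}
\Phi(\cP\ot\cH^-)\simeq\bigl(\cP|_{D_k}\ot(\det V)^{-1}\ot L^{-m}\bigr)^T.
\end{equation}

On $D_k$ we have $u=v=0$, so $U=V\oplus L$ and $s=(X'-X'',0)$. By
\eqref{eq:diag},
\[
\cP|_{D_k}\ot(\det V)^{-1}\simeq
\bigoplus_{j=0}^N\bq^{2j}\,\cO_\Delta\ot\Lambda^j\CC^N\ot L^{m-j}\,[j].
\]
Formula \eqref{eq:plus} selects the summand $j=N$, and \eqref{eq:minus} selects
$j=0$.
\end{proof}

\subsection{Relation between the cones}
Put $\cC=\Phi(\cP)$. Tensor the triangles \eqref{eq:lc} for $S^+$ and $S^-$ with
$\cP$ and apply $\Phi$. By Lemmas~\ref{lem:open} and~\ref{lem:closed} we obtain
exact triangles
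\[
\bq^{2N}\cO_\Delta[m]\xrightarrow{\ i_+\ }\cC\xrightarrow{\ r_+\ }\cF_k\circ\cE_k,
\qquad
\cO_\Delta[-m]\xrightarrow{\ i_-\ }\cC\xrightarrow{\ r_-\ }\cE_{k+1}\circ\cF_{k+1}.
\]
(Two triangles with a common term are also the form in which \cite{JZ} state
their comparison.) Define
\[
\alpha=r_+i_-,\qquad \beta=r_-i_+.
\]
Apply the octahedral axiom to the inclusion of either summand followed by
\[
(i_+,i_-)\colon\ \bq^{2N}\cO_\Delta[m]\oplus\cO_\Delta[-m]\longrightarrow\cC.
\]
For the first summand it identifies $\Cone(i_+,i_-)$ with $\Cone(\alpha)$, and
for the second with $\Cone(\beta)$. This proves \eqref{eq:cone}, and with it
Theorem~\ref{thm}. \qed

\section{Towards a 2-categorical action}\label{sec:adj}

In a 2-categorical action one wants the maps in \eqref{eq:cone} to come from
adjunctions. This holds automatically. In particular, up to scalars, there is
only one choice of $\alpha$ and $\beta$, whichever proof produces them.

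\begin{proposition}
The right adjoint of $\cE_k$ is $\cF_k[m]$, and that of $\cF_{k+1}$ is
$\bq^{-2N}\cE_{k+1}[-m]$. Any morphisms $\alpha$, $\beta$ satisfying
\eqref{eq:cone} are, up to shifts, nonzero multiples of the units of these
adjunctions.
\end{proposition}

\begin{proof}
We take $k\geq1$ for $\alpha$ and $k\le N-1$ for $\beta$, since otherwise the
target is zero. Let $\ell$ be a line bundle on a smooth correspondence $W$ from
$Y$ to $Y'$ that is proper over both. By Grothendieck duality, the right adjoint
of this kernel is $\ell^{-1}\ot\omega_{W/Y'}[\dim W-\dim Y']$. In our case
\[
\omega_{W_k/Y_{k-1}}=\det V_k\ot(V_k/V_{k-1})^m,\qquad
\omega_{Y_k}=\bq^{2Nk}\cO,
\]
so $\omega_{W_k/Y_k}=\bq^{-2N}\omega_{W_k/Y_{k-1}}$. The relative dimensions of
$W_k$ over $Y_{k-1}$ and $Y_k$ are $m$ and $-m-1$. This gives both adjoints.

By adjunction, $\alpha$ lies in a space isomorphic to
$\End(\cE_k)=H^0(W_k,\cO)^{\CC^*}=\CC$, which is spanned by the unit. Suppose
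$\alpha=0$. Then $\cE_k[1-m]$ is a direct summand of
\[
\cE_k\circ\Cone(\alpha)\simeq\cE_k\circ\Cone(\beta)\simeq\bq^{2N}\cE_k[m+1],
\]
where the last isomorphism follows from \eqref{eq:nilp}. This is impossible:
both objects are shifted line bundles on the connected variety $W_k$, and their
$\CC^*$-weights along $X=0$ differ. The same argument with $\cF_{k+1}$ in place
of $\cE_k$ applies to $\beta$.
\end{proof}

\end{document}
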